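\documentclass[12pt,leqno]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\oP}{\overline\Pi}
\newcommand{\oV}{\overline V}
\newcommand{\FM}{\Pi^{\mathrm{FM}}}

\title{Finite-Memory Self-Restraint at Fixed Patience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-lived sender advises short-lived receivers who see only his past
recommendations. Under an upper-tail obedience condition, Wang (2026) shows that
rolling quotas approach the sender's payoff ceiling as the discount factor
$\beta$ tends to one. That paper asks whether deterministic finite-memory
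restrictions approach the ceiling at each fixed $\beta$ above the threshold
$\beta^*$ for informative advice. In every economy the answer is negative. But
they do approach it whenever $\beta\ge1/(2-\beta^*)$, and their value is at least
$27/32$ of it at every $\beta>\beta^*$. Both constants are sharp. At almost every
discount factor above the new threshold, the memory needed for a shortfall of
$\varepsilon$ is of order $\log\log(1/\varepsilon)$. Without the upper-tail
condition, the ceiling is approached whenever $\beta^2>1/(2-\beta^*)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A biased adviser whose assessments cannot be checked has difficulty being
believed \citep{cs}. He can do better if endorsing today limits his freedom to
endorse tomorrow. Such a limit is easiest to administer when it refers only to his
recent recommendations and involves no lottery. How much does an adviser of given
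patience lose by confining himself to limits of this kind?

I address this question in the model of \citet{wang}. A sender with discount
factor $\beta$ observes independent states and recommends one of two actions to
successive myopic receivers, who never learn past states. Receivers follow an
endorsement only if it costs the sender at least some amount $c$ in continuation
value. This caps his normalized payoff at a ceiling $\oP$, the bound of
\citet{klr}, hereafter KLR. Under an upper-tail obedience condition, finite memory
supports informative advice exactly when $\beta>\beta^*:=c/(c+\oP)$, and
\citet[Theorem~2]{wang} proves that the best rolling quota then earns more than
\begin{equation}\label{eq:wang}
\oP-\frac{1-\beta}{\beta}\,c.
\end{equation}
This guarantee reaches $\oP$ only as $\beta\uparrow1$, and it vanishes as
$\beta\downarrow\beta^*$. \citet[Section~6.2]{wang} leaves open whether general
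finite-memory restrictions approach $\oP$ at each fixed $\beta>\beta^*$.

My first result settles that question. Finite-memory restrictions approach the
ceiling at every $\beta\ge\beta^{**}:=1/(2-\beta^*)$, and no lower threshold
depending only on $\beta^*$ has this property. At every $\beta>\beta^*$ their
value is at least $27/32$ of the ceiling, and no larger fraction can be
guaranteed. In every economy they fall short at most discount factors just above
$\beta^*$, where a rolling quota of one is optimal among all finite-memory rules.

My second result measures the memory required. Above $\beta^{**}$, the shortfall
decreases doubly exponentially in the length of the record that receivers consult.
At almost every discount factor it can decrease no faster. The ceiling is attained
exactly at only countably many discount factors, and these are dense above
$\beta^{**}$.

My third result removes the upper-tail condition. When $\beta^2>\beta^{**}$, the
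ceiling is approached by finite-memory rules that endorse the same states whenever
an endorsement is permitted. Under an explicit stronger inequality, the sender
keeps to these rules even if receivers would follow a violating endorsement. Some
extra patience is needed here: without the upper-tail condition, finite memory can
preclude all informative advice at discount factors above $\beta^{**}$.

Wang's accelerator example illustrates the results. Ventures are good or bad with
equal probability. Funding gives the sender and the receiver $(1,1)$ for a good
venture and $(1/4,-2)$ for a bad one. Then $c=1/4$, $\oP=3/8$, $\beta^*=2/5$, and
$\beta^{**}=5/8$. At $\beta=5/8$, the bound \eqref{eq:wang} is $9/40$, while the
true supremum is $3/8$. At $\beta=1/2$, no finite-memory rule earns more than
$4/11$, the payoff from allowing one endorsement in any three periods.

Section~\ref{sec:model} sets out the model. Sections~\ref{sec:payoff},
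\ref{sec:memory}, and~\ref{sec:cutoff} present the three results, and the
appendices prove them.

\paragraph{Related literature.}
The closest paper is \citet{wang}, from which I take the model, the closed form of
the ceiling, and the arguments for Lemmas~\ref{lem:nec} and~\ref{lem:impl}. That
paper also finds restrictions very close to the ceiling in numerical examples.
Its notion of credibility follows \citet{linliu}. KLR attain the ceiling for a
patient sender with unrestricted history dependence, using public randomization
or an adjustable project scale. Holding the cost of an endorsement at its minimum
is the idea of their project application. Quotas and records also discipline
reports in \citet{js}, \citet{fs}, and \citet{frankel}. \citet{jain} studies cheap
talk without feedback under uniform equilibrium, a concept for the patient limit.

The constructions use promised values as in \citet{aps}, and they replace
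lotteries by timing as in \citet{sorin} and \citet{fm}. \citet{ck} show that
finite memory can either preserve or destroy equilibrium payoffs under imperfect
monitoring. Writing the phase of play into recent actions is a device of the
bounded-recall folk theorems of \citet{mo} and \citet{bcs}. The difficulty here is
that a restriction can force silence but cannot force an endorsement, and the
sender can imitate any forced silence. The sharpness of $\beta^{**}$ rests on
expansions in a noninteger base \citep{parry}, and is akin to the null-set results
for maps with a hole in \citet{kkll}.

\section{Model and Equilibrium}\label{sec:model}

\subsection{Environment}

Each period the sender privately observes an independent draw from
$\{\theta_1,\dots,\theta_n\}$, where $\theta_i$ has probability $\mu_i>0$. He
recommends action $0$ or $1$, and recommendation $1$ is an \emph{endorsement}. A
myopic receiver sees all recommendations to date and acts. Action $0$ pays both
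players zero. In state $\theta_i$, action $1$ pays the sender $g_i$ and the
receiver $r_i$, where $g_1<\dots<g_n$ and $\sum_i\mu_ir_i<0$. An indifferent
player favors the other's current payoff, and remaining ties go to $0$.

As in \citet{wang}, I assume that
\[
k_R:=\min\Big\{k\le n:\sum_{i\ge k}\mu_ir_i\ge0\Big\}
\quad\text{exists and}\quad c:=g_{k_R-1}>0.
\]
Minimality gives $r_{k_R-1}<0$. The upper-tail condition is
\begin{equation*}
\sum_{i\ge k}\mu_ir_i\ge0\qquad\text{for all }k_R\le k\le n.\tag{UT}
\end{equation*}
It is assumed only where stated, and it holds automatically with two states. Let
$F(d):=\sum_i\mu_i(g_i-d)_+$, and define
\[
\oP:=F(c),\qquad \oV:=\frac{\oP}{1-\beta},\qquad
\beta^*:=\frac{c}{c+\oP},\qquad
\beta^{**}:=\frac{c+\oP}{c+2\oP}=\frac1{2-\beta^*}.
\]
Thus $\beta>\beta^*$ means $\beta\oV>c$, and $\beta\ge\beta^{**}$ means
$\beta\oV\ge c+\oP$.

Suppose recommendations $0$ and $1$ are followed and lead to unnormalized
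continuation values $v_0$ and $v_1$. The \emph{cost} of an endorsement is
$d=\beta(v_0-v_1)$, and the sender's value before he sees the state is
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi(v_0,v_1)&:=\sum_i\mu_i\max\{\beta v_0,\;g_i+\beta v_1\}\\
&\phantom{:}=\beta v_0+F(d)=\beta v_1+\psi(d).
\end{aligned}
\end{equation}
Here $\psi(d):=d+F(d)$ is nondecreasing. The map $\Phi$ is nondecreasing and
$\beta$-Lipschitz in the supremum norm.

\subsection{Finite-Memory Rules}

A \emph{record} $h$ lists past recommendations and is padded on the left with
zeros. Write $h0$ and $h1$ for its extensions. A \emph{rule with memory $N$}
specifies a recommendation as a function of the state and the last $N$ entries of
the record. A \emph{violation} is a window of $N$ recommendations that the rule
never generates, and it is followed by permanent babbling.

A rule is \emph{credible} if, when receivers follow it, it is optimal at every
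violation-free record among all strategies that avoid violations. It is
\emph{obedient} if following each recommendation it sends is optimal for the
receiver, and \emph{implementable} if it is both. Under \emph{immediate
reversion}, a violation is met with action $0$ at once and is never profitable, so
implementable rules are equilibria. Under \emph{belief updating}, the violating
endorsement itself may be followed. A rule is \emph{sustainable} if violating is
unprofitable even then.

Let $\Pi_N(\beta)$ be the highest normalized initial payoff of an implementable
rule with memory at most $N$, and let
\[
\FM(\beta):=\sup_N\Pi_N(\beta).
\]
This is the supremum in the last claim of \citet[Theorem~2]{wang}.

An obedient rule never endorses all states. Call a reached record \emph{open} if
the rule uses both recommendations there, and \emph{closed} if it uses only $0$.
Let $V(h)$ be the sender's unnormalized value at $h$.

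\begin{lemma}[Necessary conditions]\label{lem:nec}
Under an implementable rule, $0\le V\le\oV$ at all reached records. At a closed
record, $V(h)=\beta V(h0)$. At an open record, $V(h)=\Phi(V(h0),V(h1))$, the cost
lies in $[c,g_n]$, and
\[
V(h)\ge c+\oP,\qquad V(h1)\le y:=\oV-c/\beta.
\]
\end{lemma}

\begin{proof}
Neither recommendation is a violation at an open record, so each state chooses
the better one. The endorsed states form a nonempty upper tail. Obedience excludes
$\theta_{k_R-1}$ from it, so the cost lies in $[c,g_n]$. Endorsed states therefore
have positive gains, and $V\ge0$. By \eqref{eq:Phi},
$\sup V\le\beta\sup V+\oP$, so $V\le\oV$. The last two inequalities follow from
\eqref{eq:Phi} and these bounds.
\end{proof}

\subsection{History Restrictions}

I describe a \emph{restriction} by a finite set of \emph{positions}. Every position
$s$ has a successor $s0$. A \emph{slack} position also permits an endorsement and
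has a successor $s1$, while a \emph{binding} position does not. The sender's
optimal values solve the Bellman equations: $V(s)=\beta V(s0)$ at binding positions
and $V(s)=\Phi(V(s0),V(s1))$ at slack ones. By contraction, if a function $u$
satisfies each of these equations to within $\eta$, then
\begin{equation}\label{eq:perturb}
|V-u|\le\frac{\eta}{1-\beta}.
\end{equation}
Play starts at a position $z$ with $z0=z$. The restriction \emph{has memory $N$} if
the position reached by a permitted record depends only on its last $N-1$ entries.

\begin{lemma}[Implementation]\label{lem:impl}
Consider a restriction with memory $N$. Suppose either that (UT) holds and every
slack position has cost at least $c$, or that every slack position has cost in
$(c,g_{k_R})$. Then the sender's optimal policy is an implementable rule with
memory $N$ and payoff $(1-\beta)V(z)$.
\end{lemma}

\begin{proof}
A strategy that produces only windows generated by the policy respects the
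restriction, so it cannot improve on the policy. This gives credibility. The
endorsed set is empty or an upper tail starting at some $k\ge k_R$; at cost exactly
$c$, this uses $r_{k_R-1}<0$. In the second case of the lemma, $k=k_R$. In both
cases the endorsed set has nonnegative receiver gain, and hence its complement has
negative gain.
\end{proof}

\section{The Payoff Ceiling at Fixed Patience}\label{sec:payoff}

\subsection{Thresholds and Guarantees}

No informative finite-memory rule is implementable when $\beta\le\beta^*$
\citep[Section~6.1]{wang}. The main result covers all other discount factors.

\begin{theorem}[Finite-memory payoffs at fixed patience]\label{thm:main}
Suppose (UT) holds.
\begin{enumerate}
\item[(i)] If $\beta\ge\beta^{**}$, then $\FM(\beta)=\oP$.
\item[(ii)] If $\beta>\beta^*$, then $\FM(\beta)\ge\frac{27}{32}\,\oP$.
\item[(iii)] Both statements are sharp. For every $\beta^*\in(0,1)$ and almost
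every $\beta\in(\beta^*,\beta^{**})$, some two-state economy with this $\beta^*$
has $\FM(\beta)<\oP$. There are also two-state economies with $\beta>\beta^*$ in
which $\FM(\beta)/\oP$ is arbitrarily close to $27/32$.
\end{enumerate}
\end{theorem}

The threshold comes from Lemma~\ref{lem:nec}. A closed record is worth at most
$\beta\oV$ and an open record at least $c+\oP$. Below $\beta^{**}$, no record can
deliver a value between these numbers.

From $\beta^{**}$ on, the two ranges cover $[0,\oV]$, and unlimited memory would
attain the ceiling as follows. Start with the promise $\oV$. At a promise
$v<c+\oP$, forbid endorsement and continue with $v/\beta$. Otherwise permit it, and
continue with $(v-\oP-cm)/\beta$ after recommendation $m$. Promises stay in
$[0,\oV]$ and every cost equals $c$. But this recursion magnifies the effect of an
old recommendation by $1/\beta$ each period, and it leaves no slack for rounding.
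To obtain finite memory, I work instead with restrictions that end.

\begin{definition}[Plans]\label{def:plan}
A \emph{plan} is a restriction, with no designated starting position, whose only
cycles are loops $s0=s$ and whose slack positions all have cost strictly above
$c$. Let $S$ be the set of values of positions in plans.
\end{definition}

\begin{lemma}[Density of plan values]\label{lem:dense}
If $\beta\ge\beta^{**}$, then $S$ is dense in $[0,\oV]$.
\end{lemma}

\begin{lemma}[Renewal]\label{lem:reset}
Under (UT), $\FM(\beta)\ge(1-\beta)\sup S$.
\end{lemma}

A plan allows only boundedly many endorsements, so a long silence must occur
within a bounded time. Restarting after every long silence gives finite memory.
The sender can trigger a restart by staying silent voluntarily, but an approaching
restart only makes him more selective, which (UT) tolerates. Together with
Lemma~\ref{lem:nec}, the two lemmas prove part~(i). Appendix~\ref{app:payoff}
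proves them and the remaining parts.

\subsection{When a Rolling Quota Is Optimal}

The loss below $\beta^{**}$ is not confined to special economies. Let
$(N,1)$ denote the rolling quota allowing one endorsement in any $N$ consecutive
periods.

\begin{proposition}[Exact values near the lower threshold]\label{prop:quota}
Suppose (UT) holds and, for some $N\ge2$,
\begin{equation}\label{eq:interval}
\beta^N(1-\beta^*)<\beta-\beta^*<\beta^{N-1}(1-\beta).
\end{equation}
Then the quota $(N,1)$ is optimal among all finite-memory rules, and
\[
\FM(\beta)=F(d)<\oP,\qquad\text{where }d=(\beta+\dots+\beta^{N-1})F(d).
\]
The fraction of $(\beta^*,\beta^*+t_0)$ on which \eqref{eq:interval} holds for some
$N$ tends to one as $t_0\downarrow0$.
\end{proposition}

Wang's question therefore has a negative answer in every economy satisfying (UT).
In the accelerator at $\beta=1/2$, the value after an endorsement is at most $1/4$,
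while an open record is worth at least $5/8$. Two closed periods must follow every
endorsement, and the proposition gives $N=3$, $d=3/11$, and $\FM=4/11$.

\section{Memory Length and the Shortfall}\label{sec:memory}

\begin{theorem}[The memory requirement]\label{thm:memory}
Suppose (UT) holds, and fix all primitives except $\beta$.
\begin{enumerate}
\item[(i)] If $\beta>\beta^{**}$, there is $\kappa>0$ such that
$\oP-\Pi_N(\beta)\le\exp(-e^{\kappa N})$ for all large $N$.
\item[(ii)] For almost every $\beta$, $\oP-\Pi_N(\beta)\ge\mu_nc\,2^{-(n+3)4^N}$
for all large $N$.
\item[(iii)] The set of discount factors at which an implementable finite-memory
rule earns exactly $\oP$ is countable, and it is dense in $[\beta^{**},1)$.
\end{enumerate}
\end{theorem}

For almost every $\beta>\beta^{**}$, the least memory giving a shortfall of at most
$\varepsilon$ is thus of order $\log\log(1/\varepsilon)$.

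The initial payoff is $F$ evaluated at the cost at the empty record, so only that
cost needs fine adjustment. I adjust it along one sequence of $T$ recommendations,
which gives precision $\beta^T$. If no block of length of order $\log T$ occurs
twice in the sequence, a receiver who sees one block knows how far play has
advanced. The lower bound counts the rules with memory $N$.
Appendix~\ref{app:memory} gives the proof.

\section{Fixed Cutoffs and Sustainability}\label{sec:cutoff}

Renewal after silence has two drawbacks. It makes advice more selective at some
records, which requires (UT). It also leaves the sender with very low values at
others, which invites a violation under belief updating. A different construction
avoids both.

\begin{theorem}[The ceiling without the upper-tail condition]\label{thm:noUT}
Let $b\ge0$ and suppose
\begin{equation}\label{eq:noUT}
\frac{\beta^2}{1-\beta^2}\,\oP>c+\oP+\beta b.
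\end{equation}
For every $\varepsilon>0$, some implementable finite-memory rule earns more than
$\oP-\varepsilon$, endorses exactly $\{\theta_{k_R},\dots,\theta_n\}$ at every open
record, and has $V>b$ at every reached record. In particular, with or without (UT):
\begin{enumerate}
\item[(i)] if $\beta^2>\beta^{**}$, then $\FM(\beta)=\oP$;
\item[(ii)] if \eqref{eq:noUT} holds with $b=g_n$, then $\oP$ is approached by
finite-memory rules that are sustainable under belief updating.
\end{enumerate}
\end{theorem}

Part~(i) is the case $b=0$. Part~(ii) holds because a violation yields at most
$g_n$. \citet[Section~6.2]{wang} obtains sustainable approximation under (UT) and
in the limit $\beta\uparrow1$. In the accelerator, part~(ii) applies at every
$\beta\ge0.9$.

The construction permits endorsements only in alternate periods. The sender decides
when to endorse next, but the restriction decides whether the waiting time is odd
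or even. These parities write his promised value into the record. Using every
second period explains why $\beta^2$ replaces $\beta$. The next result shows that
this loss cannot be avoided in general.

\begin{proposition}[Failure without the upper-tail condition]\label{prop:fail}
Let $\beta^*\in(3/4,1)$ and $\widehat\beta:=(4\beta^*-2)/(3\beta^*-1)$, so that
$\widehat\beta>\beta^{**}$. For all but countably many
$\beta\in(\beta^*,\widehat\beta)$, some three-state economy with this $\beta^*$ has
$\FM(\beta)=0$.
\end{proposition}

Hence (UT) cannot be dropped from parts (i) and (ii) of Theorem~\ref{thm:main}.
When $\beta\ge\beta^{**}$, unlimited memory attains the ceiling in these economies,
while finite memory yields nothing. As $\beta^*\uparrow1$, both $1-\widehat\beta$
and $1-\sqrt{\beta^{**}}$ are asymptotic to $(1-\beta^*)/2$, so the threshold in
Theorem~\ref{thm:noUT}(i) is sharp to first order. Appendix~\ref{app:cutoff} proves
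both results.

\section{Conclusion}

Under the upper-tail condition, a sender with $\beta\ge1/(2-\beta^*)$ can come
arbitrarily close to his ceiling using only his recent record, and the record he
needs grows very slowly with the precision. A less patient sender may lose up to
$5/32$ of the ceiling, as long as informative advice is possible at all. The
restrictions used here are more intricate than rolling quotas. Two quantities
remain undetermined: the exact value of $\FM$ in a given economy at discount
factors below $\beta^{**}$ not covered by \eqref{eq:interval}, and the exact
uniform threshold without the upper-tail condition.

\appendix

\section{Payoffs at Fixed Patience: Proofs}\label{app:payoff}

Throughout the appendices, write $f:=\oP$. Recall that $y=\oV-c/\beta$. Thus $y>0$
when $\beta>\beta^*$, and $c+f=\oV-\beta y$.

\subsection{Operations on Plans}

Plan values are nonnegative. By \eqref{eq:Phi}, the largest value $M$ in a plan
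satisfies $M<\beta M+f$. Hence $S\subseteq[0,\oV)$.

Let $\Gamma(v)$ be the unique solution of $x=\Phi(x,v)$. It is the value of a slack
position that loops after $0$ and leads to value $v$ after $1$. Its cost $d$
satisfies
\begin{equation}\label{eq:Gamma}
\Gamma(v)=\frac{F(d)}{1-\beta},\qquad v=\frac{F(d)}{1-\beta}-\frac d\beta.
\end{equation}
The last expression strictly decreases in $d$ and equals $y$ at $d=c$. So
$\Gamma(y)=\oV$, and $v<y$ implies $d>c$ and $\Gamma(v)<\oV$. Because $F$ is
nonincreasing and $1$-Lipschitz, \eqref{eq:Gamma} also shows that $\Gamma$ is
nondecreasing and $\beta$-Lipschitz.

A binding loop has value $0$, so $0\in S$. Adding one position to a disjoint union
of plans shows that, for $v,v'\in S$,
\begin{equation}\label{eq:ops}
\beta v\in S,\qquad
\Phi(v,v')\in S\ \text{ if }\beta(v-v')>c,\qquad
\Gamma(v)\in S\ \text{ if }v<y.
\end{equation}
By continuity, \eqref{eq:ops} also holds for the closure $\overline S$.

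\subsection{Proof of Lemma~\ref{lem:dense}}

Let $o:=\beta\oV-c-f\ge0$ and $x^*:=\Gamma(0)\in S$. A \emph{gap} is an open
subinterval of $[0,\oV]$ disjoint from $S$. Suppose that gaps exist, and let
$(a,a')$ be one of maximal length $\gamma$. Consider the three surjections
\[
\begin{aligned}
v\mapsto\beta v&:\ [0,\oV]\to[0,\beta\oV],\\
v\mapsto\Phi(v,0)&:\ [c/\beta,x^*]\to[c+f,x^*],\\
\Gamma&:\ [0,y]\to[x^*,\oV].
\end{aligned}
\]
Each is nondecreasing and $\beta$-Lipschitz. By \eqref{eq:ops}, a gap contained in
one of the three ranges has as its preimage a gap at least $1/\beta$ times as long.
So $(a,a')$ is contained in none of the ranges. It does not contain $x^*$ either,
and therefore
\[
a<c+f\le\beta\oV<a'\le x^*.
\]

The gap $(c+f,a')$ lies in the second range, so
\begin{equation}\label{eq:right}
a'-(c+f)\le\beta\gamma.
\end{equation}
The gap $(a,\beta\oV)$ pulls back under the first map to the gap $(a/\beta,\oV)$.
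This gap avoids $x^*$, so it lies in the third range and pulls back to a gap
$(t,y)$. Hence $\beta\oV-a\le\beta^2(y-t)$. Choose $k\ge0$ with
$\beta^{k+1}\oV<y\le\beta^k\oV$. Then $(t/\beta^k,y/\beta^k)$ is a gap, so
$y-t\le\beta^k\gamma<\gamma y/(\beta\oV)$. Since $\beta y=f+o$ and $\gamma\le\oV$,
\begin{equation}\label{eq:left}
\beta\oV-a<\gamma\,\frac{f+o}{\oV}\le(1-\beta)\gamma+o.
\end{equation}
Adding \eqref{eq:right} and \eqref{eq:left} gives $\gamma+o<\gamma+o$, a
contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:reset}}\label{app:reset}

\emph{Adding a restart.} Let $P$ be a plan with $|P|$ positions and values $v$, and
fix $L\ge1$. Form positions $(s,j)$ with $s\in P$ and $0\le j<L$, where $j$ counts
the zeros since the last endorsement, and add a position $z$. Position $(s,j)$ is
slack exactly when $s$ is, and an endorsement then leads to $(s1,0)$. A zero leads
to $(s0,j+1)$ if $j<L-1$, and to $z$ otherwise. A plan allows fewer than $|P|$
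endorsements along any path. Hence every path from any $(s,j)$ reaches $z$ within
$|P|L$ periods.

For $w\in[\max v,\oV]$, let $u_w$ solve the Bellman equations at the positions
$(s,j)$, with the value at $z$ fixed at $w$. Then
\begin{equation}\label{eq:reset}
v(s)\le u_w(s,j)\le v(s)+\beta^{L-j}\,\oV.
\end{equation}
Indeed, the Bellman operator is a monotone contraction that weakly raises the left
side and weakly lowers the right side. An endorsement sets $j=0$. So at a slack
$(s,j)$, the cost computed from $u_w$ is at least the cost of $s$ in the plan minus
$\beta^L\oV$.

\emph{The initial position.} Suppose $M=\max v$ is positive. It is attained at a
slack position $s^*$. Then $v(s^*1)<y$ and $M\le\Phi(M,v(s^*1))$, so
$w:=\Gamma(v(s^*1))$ lies in $[M,\oV)$ and $\beta(w-v(s^*1))>c$. Make $z$ slack,
with $z0=z$ and $z1=(s^*1,0)$. The function $u_w$, extended by $u_w(z)=w$,
satisfies every Bellman equation to within $\beta^L\oV$. By \eqref{eq:perturb} and
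\eqref{eq:reset}, all true costs exceed $c$ for large $L$, and $V(z)\to w$ as
$L\to\infty$.

\emph{Memory.} The position is $z$ exactly when the record ends in $L$ zeros, and
$z$ is visited at least once every $|P|L+1$ periods. A sufficiently long window
therefore shows a visit to $z$ and all later recommendations, so it determines the
position. Lemma~\ref{lem:impl} gives $\FM\ge(1-\beta)M$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

By part~(i), assume $\beta^*<\beta<\beta^{**}$. Since $\Gamma(0)>0$, the sender's
gains can be rescaled so that $\sup S=1$. Write $\oV=1+\ell$ with $\ell\ge0$. By
Lemma~\ref{lem:reset}, it suffices to show $\ell\le5/27$. Note that $5/27$ is the
maximum of $\beta(1-\beta-\beta^2)$ on $[0,1]$.

If $s\in\overline S$ and $s<y$, then $\Gamma(s)\le1$, so
\begin{equation}\label{eq:loss}
\ell\le\Gamma(y)-\Gamma(s)\le\beta(y-s).
\end{equation}
All powers of $\beta$ lie in $\overline S$. Also $y\le1$, since otherwise
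$\Gamma(1)$ would lie in $\overline S$ and exceed $1+c/\beta$. If
$\beta^j<y\le\beta^{j-1}$ for some $j\ge2$, then \eqref{eq:loss} gives
$\ell\le\beta^j(1-\beta)\le4/27$. So assume $\beta<y\le1$, which gives
\begin{equation}\label{eq:loss2}
\ell\le\beta(y-\beta).
\end{equation}
Put $e:=\beta-c/\beta=\beta-1-\ell+y$, and recall that $c+f=1+\ell-\beta y$.

\emph{Case 1: $e\le0$.} Then \eqref{eq:loss2} gives $\ell\le\beta(1+\ell-2\beta)$.
Hence $\ell\le\beta(1-2\beta)/(1-\beta)\le\beta(1-\beta-\beta^2)$.

\emph{Case 2: $e>0$ and $\beta\le1/2$.} Here $s:=\Phi(\beta,0)=\psi(\beta^2)$ lies
in $\overline S$, and $s\ge c+f$. Since $\Gamma(\beta)\le1$ and $x-\Phi(x,\beta)$
increases in $x$,
\[
1\ge\Phi(1,\beta)=\beta^2+\psi(\beta-\beta^2)\ge\beta^2+s.
\]
If $y\le s$, then \eqref{eq:loss2} gives $\ell\le\beta(1-\beta-\beta^2)$. If $s<y$,
then \eqref{eq:loss} gives $\ell\le\beta(y-1-\ell+\beta y)\le\beta(\beta-\ell)$, so
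$\ell\le1/6$.

\emph{Case 3: $e>0$ and $1/2<\beta\le3/5$.} Choose a power $v$ of $\beta$ with
$\beta e\le v<e$. Then $s:=\Phi(\beta,v)\in\overline S$, and \eqref{eq:Phi} gives
$c+f+\beta^2e\le s\le\beta^2+f$. If $y\le s$, then \eqref{eq:loss2} and
$f=(1-\beta)(1+\ell)$ give
\[
\ell\le\beta(1-\beta)(1-\beta+\ell)\le\tfrac14\big(\tfrac12+\ell\big),
\]
so $\ell\le1/6$. If $s<y$, then \eqref{eq:loss} gives
\[
\ell\le\beta\big[y-(1+\ell-\beta y)-\beta^2(\beta-1-\ell+y)\big].
\]
The right side increases in $y$. Setting $y=1$ yields
$\ell\le\beta(1-\beta^2)(\beta-\ell)\le\frac25(\frac35-\ell)$, so $\ell\le6/35$.

\emph{Case 4: $\beta>3/5$.} The inequality $\beta<\beta^{**}$ means
$\beta y<f=(1-\beta)(1+\ell)$. Then \eqref{eq:loss2} gives
$\beta\ell<1-\beta-\beta^2$, so $\ell<1/15$.

Each of these bounds is at most $5/27$.\qed

\subsection{Proof of Proposition~\ref{prop:quota}}

We have $\beta y=(c+f)(\beta-\beta^*)/(1-\beta)$, so the right inequality in
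\eqref{eq:interval} says $y<\beta^{N-2}(c+f)$. Under any implementable rule, the
value after an endorsement is at most $y$, and each closed period multiplies it by
$1/\beta$. By Lemma~\ref{lem:nec}, the next $N-1$ records are closed. The rule thus
respects the quota $(N,1)$ and earns no more than the optimal policy under that
quota.

That policy has initial value $V=\Phi(V,\beta^{N-1}V)$. Its cost $d$ satisfies
$(1-\beta)V=F(d)$ and $d=AF(d)$, where $A=\beta+\dots+\beta^{N-1}$. The left
inequality in \eqref{eq:interval} says $Af>c$. Since $d-AF(d)$ strictly increases,
$d>c$. The quota is therefore implementable by Lemma~\ref{lem:impl}, and $F(d)<f$.

For the last claim, let $t=\beta-\beta^*$ and $\xi=\log[t/(1-\beta^*)]/\log\beta$.
Condition \eqref{eq:interval} reads $N-1+O(t)<\xi<N$, with the error term
independent of $N$. As $t\downarrow0$, $\xi$ tends to infinity and differs by
$o(1)$ from $\xi^*=\log[t/(1-\beta^*)]/\log\beta^*$. Fix $\varepsilon\in(0,1/2)$.
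For small $t$, the condition holds for some $N$ unless $\xi^*$ is within
$\varepsilon$ of an integer $j$. In that event $t/(1-\beta^*)$ lies in
$[(\beta^*)^{j+\varepsilon},(\beta^*)^{j-\varepsilon}]$. Summing a geometric series
shows that such $t$ fill a fraction $O(\varepsilon)$ of $(0,t_0)$, uniformly in
$t_0$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

Use two states with $\mu=(1-p,p)$ and $r=(-1/(1-p),\,1)$.

\emph{The constant.} Let $g=(1/9,1)$ and $\beta=1/3$. Then $f=8p/9$ and
$\beta^*=1/(1+8p)$. Condition \eqref{eq:interval} holds with $N=2$ for $3/8<p<1$.
Proposition~\ref{prop:quota} gives $\FM=3p/(3+p)$, so $\FM/\oP=27/(24+8p)$. This
tends to $27/32$ as $p\uparrow1$.

\emph{Reduction of the threshold to an expansion.} Fix $\beta^*$, and let
$c=\beta^*$, $f=1-\beta^*$, and $g=(c,\,c+f/p)$. At an open record with cost $d$,
\eqref{eq:Phi} gives
\[
V(h)=1+\beta V(h1)+(1-p)(d-c),\qquad c\le d\le\oV.
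\]
Suppose $\FM(\beta)=f$ along a sequence $p\uparrow1$. Choose rules whose initial
values tend to $\oV$. Under each, follow the path that endorses at every open
record, and let $\epsilon_t\in\{0,1\}$ indicate whether its record at date $t\ge0$
is open. Pass to a subsequence along which every $\epsilon_t$ converges. Writing
$W_t(x)=\sum_{j\ge0}\epsilon_{t+j}x^j$ for the limit sequence, we obtain
\begin{equation}\label{eq:witness}
W_0(\beta)=\frac f{1-\beta},\qquad W_t(\beta)\le W_0(\beta)\quad\text{for all }t.
\end{equation}
Call a binary sequence satisfying \eqref{eq:witness} a \emph{witness} for $\beta$.
Let $K$ be the set of $\beta\in(\beta^*,\beta^{**})$ having a witness. It remains
to show that $K$ is null.

\emph{Dependence on the discount factor.} Let $G_\epsilon(x)=(1-x)W_0(x)$, so that
$G_\epsilon(\beta)=f$ for a witness. By \eqref{eq:witness}, $\epsilon_0=1$, and
hence $W_0(\beta)-W_1(\beta)=c/\beta$. Using
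$W_0'(x)=\sum_{t\ge1}x^{t-1}W_t(x)$,
\[
G_\epsilon'(\beta)=-(1-\beta)\sum_{t\ge1}\beta^{t-1}\big[W_0(\beta)-W_t(\beta)\big]
\le-\frac{(1-\beta)c}\beta.
\]
Fix $\beta_0\in(\beta^*,\beta^{**})$, so that $\beta_0f/(1-\beta_0)<1$. Power series
with binary coefficients have uniformly bounded first and second derivatives near
$\beta_0$. So there are $\rho,\sigma>0$ such that, with
$U=[\beta_0-\rho,\beta_0+\rho]$ and $\lambda=\beta_0+2\rho<1$, every witness for a
point of $K\cap U$ satisfies
\[
G_\epsilon'\le-\sigma\ \text{ on }U,\qquad
\lambda W_t(\lambda)\le1-\sigma\ \text{ for all }t.
\]

\emph{Covering.} If two such witnesses first differ at date $t$, their values
$W_0(\lambda)$ differ by at least $\sigma\lambda^t$. These witnesses therefore have
only $O(\lambda^{-m})$ distinct prefixes of length $m$. If witnesses
$\epsilon,\epsilon'$ for $\beta,\beta'\in K\cap U$ share such a prefix, then
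\[
\sigma|\beta-\beta'|\le|G_\epsilon(\beta)-G_\epsilon(\beta')|
=|G_{\epsilon'}(\beta')-G_\epsilon(\beta')|\le(\beta_0+\rho)^m.
\]
Thus $K\cap U$ has outer measure $O\big((\beta_0+\rho)^m\lambda^{-m}\big)$, which
tends to zero. Countably many such intervals cover $K$.\qed

\section{Memory Length: Proofs}\label{app:memory}

\subsection{Proof of Theorem~\ref{thm:memory}(i)}\label{app:chain}

\emph{Constants.} Since $\beta>\beta^{**}$, choose $\tau$ and $\bar u$ with
$c+f<\tau<\beta\bar u$ and $y<\bar u<\oV$. Choose $c'\in(c,g_{k_R})$ so close to $c$
that $f':=F(c')$ satisfies $c'+f'<\tau$ and $f'>(1-\beta)\bar u$. For
$x\in[\tau,\bar u]$, put
\[
x_0=\frac{x-f'}\beta,\qquad x_1=\frac{x-f'-c'}\beta.
\]
Then $x=\Phi(x_0,x_1)$, with cost $c'$. There is $\alpha>0$ such that $y$ and all
these numbers $x_0,x_1$ lie in $[2\alpha,\bar u-\alpha]$.

Where the cost lies in $(c,g_{k_R})$, $\Phi$ is affine with two positive slopes.
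Hence every small $\eta>0$ has the following property, uniformly in $x$. If one of
$x_0,x_1$ is moved by at most $\eta$, the other can be adjusted within
$[\alpha,\bar u]$ so that $\Phi$ still equals $x$ and the cost is at least
$(c+c')/2$. Fix such an $\eta$ with $\eta/(1-\beta)<\min\{1,(c'-c)/8\}$.

Fix $k\ge1$ with $\beta^{k-1}\tau\le\alpha$. By Lemma~\ref{lem:dense}, fix a plan
$P$ with a value within $\eta/2$ of every point of $[0,\oV]$. Add a restart as in
Appendix~\ref{app:reset}. Take $L>2k$ so large that $\beta^{L-2k}\oV\le\eta/2$ and
all costs in $P$ exceed $c+2\beta^L\oV$. All these choices precede that of a large
integer $T$.

\emph{The chain.} Let $w=\oV-\beta^T$, and let $u_1$ solve $\Gamma(u_1)=w$. By
\eqref{eq:Gamma}, $u_1\to y$ as $T\to\infty$. So for large $T$ we have
$u_1\in[\alpha,\bar u]$, and \eqref{eq:reset} applies to $u_w$. Make $z$ slack, with
$z0=z$ and $z1=s_1$. For $t=1,\dots,T$, define a position $s_t$ with target
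$u_t\in[\alpha,\bar u]$, and a recommendation $\omega_t$ leading to $s_{t+1}$, as
follows.
\begin{itemize}
\item If $u_t<\tau$, then $s_t$ is binding, $\omega_t=0$, and $u_{t+1}=u_t/\beta$.
\item If $u_t\ge\tau$, then $s_t$ is slack. At successive slack positions,
$\omega_t$ is alternately $1$ and the result of an independent fair coin toss. Let
$x=u_t$. Recommendation $1-\omega_t$ leads to a position $(s,j)$ with $j$ the
current number of trailing zeros and $|u_w(s,j)-x_{1-\omega_t}|\le\eta$. The target
$u_{t+1}$ is the adjusted value of $x_{\omega_t}$.
\end{itemize}
Finally, let $s_{T+1}$ be a position $(s,j)$ with the correct $j$ and
$|u_w(s,j)-u_{T+1}|\le\eta$. The coins serve only to select the restriction, which
is deterministic.

Any $k$ consecutive positions of the chain include a slack one. Hence any $2k$
consecutive letters of $\omega$ include a $1$ and a coin toss. In particular,
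$j\le2k$ whenever play leaves the chain, and \eqref{eq:reset} shows that the
required positions $(s,j)$ exist.

\emph{Values and costs.} Let $u$ equal $w$ at $z$, $u_t$ at $s_t$ for $t\le T$, and
$u_w$ elsewhere. It satisfies every Bellman equation exactly, except for an error of
at most $\eta$ at $s_T$. Let $\Delta=|V-u|$. By \eqref{eq:perturb},
$\Delta\le\eta/(1-\beta)<1$. By contraction, $\Delta(s,j)\le\Delta(z)$. Writing
$s_0=z$, it follows that
\[
\Delta(s_t)\le\beta\max\{\Delta(s_{t+1}),\Delta(z)\},\qquad0\le t<T.
\]
Iterating gives $\Delta(z)\le\max\{\beta^T\Delta(s_T),\beta\Delta(z)\}$, so
$\Delta(z)<\beta^T$. Thus
\begin{equation}\label{eq:close}
\oV-2\beta^T<V(z)<\oV.
\end{equation}
The cost $d$ at $z$ has $F(d)=(1-\beta)V(z)<f$, so $d>c$. Costs on the chain exceed
$c+(c'-c)/4$. Costs at the positions $(s,j)$ exceed $c+\beta^L\oV-2\beta^T$. So for
large $T$, all costs away from $z$ exceed $c$ by a margin independent of $T$.

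\emph{Memory.} Let $m=2k\lceil2\log_2T\rceil$. Consider two blocks of $\omega$ of
length $m$ with different starting dates. They coincide only if every coin toss in
the later block matches a letter determined earlier. The later block contains at
least $m/(2k)$ tosses, so this has probability at most $T^{-2}$. There are fewer
than $T^2$ pairs of blocks. We may therefore fix the tosses so that all blocks are
distinct.

Consider a window of $m+(|P|+1)L$ recommendations. If it contains $L$ consecutive
zeros, it shows a visit to $z$ and determines the position. Otherwise $z$ is not
reached by the $L$th letter of the window or by any later one. Every position
$(s,j)$ leads to $z$ within $|P|L$ periods, so letters $L+1,\dots,L+m$ must move
along the chain. They form a block of $\omega$, which identifies the position.

The memory is thus at most $C\log T$ for a constant $C$. By Lemma~\ref{lem:impl}
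and \eqref{eq:close}, the shortfall is at most $2\beta^T$. Taking
$T=\lfloor e^{N/C}\rfloor$ proves the claim for any $\kappa\in(0,1/C)$.\qed

\subsection{Proof of Theorem~\ref{thm:memory}(ii) and (iii)}

\emph{The lower bound.} Let $D=2^N$. There are $2^{nD}$ policies that depend on the
state and the last $N$ recommendations. Fix one under which the empty record is
open; the others earn zero. Let $\mathbf P$ be its transition matrix on windows and
$\mathbf R$ its vector of expected current gains. Its values are
$(I-\beta\mathbf P)^{-1}\mathbf R$. Let $d(\beta)$ be the resulting cost at the
empty record. Then
\[
Q(\beta):=\det(I-\beta\mathbf P)\,[d(\beta)-c]
\]
is a polynomial of degree at most $D$ with $Q(0)=-c$. Thus
$Q(\beta)=-c\prod_j(1-\beta/\zeta_j)$, where the $\zeta_j$ are its complex roots.

The discount factors within $2^{-(n+1)D}$ of a root of one of these polynomials
have measure at most $2D\,2^{-D}$. By the Borel--Cantelli lemma, almost every
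$\beta$ lies outside this set for all large $N$. We have
$|1-\beta/\zeta|\ge\frac12\min\{1,|\beta-\zeta|\}$ and
$|\det(I-\beta\mathbf P)|\le2^D$. For such $\beta$ and $N$, it follows that
$|d(\beta)-c|\ge c\,2^{-(n+3)D^2}$. If the policy is implementable,
Lemma~\ref{lem:nec} gives $d(\beta)\in[c,g_n]$ and payoff $F(d(\beta))$. Its
shortfall is then at least $\mu_n(d(\beta)-c)$. This proves (ii).

\emph{Countability.} Exact attainment requires $Q(\beta)=0$ for one of countably
many nonzero polynomials.

\emph{Density.} Fix $\beta_0>\beta^{**}$ and take the restrictions built for
$\beta_0$ in Appendix~\ref{app:chain}. Optimal values are Lipschitz in $\beta$ on
$(0,\beta_0]$, with a constant independent of the restriction. Hence, for every
$\beta_1<\beta_0$ close enough to $\beta_0$ and all large $T$, costs away from $z$
exceed $c$ throughout $[\beta_1,\beta_0]$.

Let $V_0$ and $V_1$ be the values of the $\beta_0$-optimal policy at $\beta_0$ and
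$\beta_1$, and let $\mathbf P$ be its transition matrix. Then
\[
V_1=V_0-(\beta_0-\beta_1)\sum_{t\ge0}\beta_1^t\,\mathbf P^{t+1}V_0.
\]
With $\oV=f/(1-\beta_0)$, Lemma~\ref{lem:nec} gives
$(\mathbf P^{t+1}V_0)(z)\le\oV$ and $(\mathbf PV_0)(z)\le\oV-\mu_nc$. Together with
\eqref{eq:close}, this yields
\[
(1-\beta_1)V_1(z)\ge f-2\beta_0^T+(1-\beta_1)(\beta_0-\beta_1)\mu_nc.
\]
For large $T$, the optimal normalized value is thus above $f$ at $\beta_1$ and below
$f$ at $\beta_0$. It equals $f$ at some intermediate discount factor. There the cost
at $z$ is exactly $c$, and Lemma~\ref{lem:impl} applies.\qed

\section{Fixed Cutoffs: Proofs}\label{app:cutoff}

\subsection{Proof of Theorem~\ref{thm:noUT}}

For $c'\in(c,g_{k_R})$, put $f'=F(c')$ and
\[
X=\frac{\beta^2f'}{1-\beta^2},\qquad
\overline X=\frac{\beta f'}{1-\beta},\qquad
\underline x=X-f'-c'.
\]
By \eqref{eq:noUT}, we can fix $c'$ with $f'>f-\varepsilon$ and
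$\underline x>\beta b$. Let $J=[\underline x,\overline X-c']$. A \emph{promise} will
mean $\beta$ times next period's intended value.

\emph{Schedules.} Count dates from the last endorsement. Given a parity
$\pi\in\{0,1\}$, let $C_t=X$ if $t\equiv\pi\pmod2$, and $C_t=X/\beta$ otherwise.
Given also $x_0=x\in J$, define a set $A\subseteq\{1,2,\dots\}$ of permitted dates by
\[
t\in A\iff x_{t-1}/\beta>C_t,\qquad x_t=x_{t-1}/\beta-f'\,\mathbf 1\{t\in A\}.
\]
This recursion has three properties.
\begin{enumerate}
\item[(a)] If $t\in A$, then $x_t>X-f'$. If $t\notin A$, then $x_t>x_{t-1}$. Hence
$x_t\ge\underline x$ for all $t$.
\item[(b)] If $x_{t-1}\le C_{t-1}$, then $x_t\le C_t$, and $t\in A$ only if
$t\equiv\pi$. If $x_{t-1}=C_{t-1}$, then $x_t=C_t$, and $t\in A$ exactly when
$t\equiv\pi$. Both claims follow from $X/\beta^2-f'=X$. In particular, if $x\le X$,
all permitted dates have parity $\pi$.
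\item[(c)] If $t\in A$, then $x_t\le\max\{x,X\}$. When $x_{t-1}\le C_{t-1}$, this
follows from (b). Otherwise (b) implies that all of $1,\dots,t$ are permitted. Then
$x_t\le x$, because $v/\beta-f'\le v$ for $v\le\overline X$.
\end{enumerate}
Since also $x_t\le C_t$ for $t\notin A$, all $x_t$ lie in
$[\underline x,\overline X]$. Therefore $x_t=f'\sum_{s\in A,\,s>t}\beta^{s-t}$.

Say that $x$ \emph{settles} if $x_t=C_t$ for all large $t$. Such promises are dense
in $J$. Otherwise, by (b), there is an interval of promises on which
$x_{t-1}/\beta\ne C_t$ for all $t$. By induction on $t$, the set $A$ is constant on
that interval and $x_t$ has slope $\beta^{-t}$ in $x$. This contradicts boundedness.

Fix a small $\eta>0$ with $2\eta\le c'-c$. For each $\pi$, choose a finite set
$G_\pi\subset J$ of settling promises with an element within $\eta$ of every point
of $J$. Choose $L_1$ such that all of them have $x_t=C_t$ for $t\ge L_1$. Choose
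$L>L_1+1$ with $\beta^{L-L_1-1}\overline X\le\eta$. Add all dates $t\ge L$ to each
set $A$, and let $\widetilde x_t$ be the corresponding sum
$f'\sum_{s\in A,\,s>t}\beta^{s-t}$. Then
\[
x_t\le\widetilde x_t\le\overline X,\qquad
\widetilde x_{L-1}=\overline X,\qquad
\widetilde x_t\le x_t+\eta\ \text{ for }t\le L_1.
\]
At a permitted date $t>L_1$, the number $\widetilde x_t$ depends only on $t$.

\emph{The restriction.} Number the elements of $G_1$ by
$\iota(x)\in\{1,\dots,|G_1|\}$. A \emph{mode} is a triple $(\pi,x,k)$ with
$x\in G_\pi$ and $0\le k\le|G_1|$. The positions are $z$, which is slack, and all
pairs of a mode and a date $1\le t<L$. Such a pair is slack when $t$ is permitted in
the schedule of $(\pi,x)$. A zero advances the date, with date $L$ identified with
$z$ and $z0=z$.

An endorsement leads to date $1$ of a new mode. Let $x'=\widetilde x_t-c'$, or
$x'=\overline X-c'$ at $z$. By (a), $x'\in J$.
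\begin{itemize}
\item If $t\le L_1$ and $k\ge1$, the new mode is $(0,x'',k-1)$, where $x''$ is the
nearest point of $G_0$ to $x'$.
\item Otherwise, including at $z$, it is $(1,x'',\iota(x''))$, where $x''$ is the
nearest point of $G_1$ to $x'$.
\end{itemize}
Ties go to the lower point.

\emph{Values and costs.} Assign the value $\widetilde x_{t-1}/\beta$ to date $t$ of
a mode, and $\overline X/\beta=f'/(1-\beta)$ to $z$. These values are at least
$\underline x/\beta>b$. After each endorsement, the new $\widetilde x_0$ is within
$2\eta$ of $x'$. So the assigned values give costs within $2\eta$ of $c'$ and
satisfy all Bellman equations to within $2\eta$. By \eqref{eq:perturb}, for small
$\eta$ all true costs lie in $(c,g_{k_R})$, all true values exceed $b$, and
$(1-\beta)V(z)>f-\varepsilon$.

\emph{Memory.} Call the time between consecutive endorsements a \emph{wait}. If a
window contains $L-1$ consecutive zeros, it shows a visit to $z$. If it contains a
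wait $t$ with $L_1<t<L$, the mode after that wait depends only on $t$. In either
case the window determines the current position.

Otherwise a sufficiently long window contains any prescribed number of consecutive
waits, each at most $L_1$. By (c), such a wait takes the promise from $x$ to
\[
x''\le\max\{x,X\}-c'+2\eta\le\max\{x,X\}-c.
\]
After $\lceil\overline X/c\rceil$ of these waits, the promise is at most $X$ and
remains so. By (b), each later wait has the parity $\pi$ of its mode. From then on,
an odd wait in a mode with promise $x$ is followed by exactly $\iota(x)$ even waits,
and then by another odd wait. The next $2|G_1|+2$ waits thus include two successive
odd ones. The number of even waits between them identifies the mode of the first.
Hence the window again determines the current position.

The restriction has finite memory, and Lemma~\ref{lem:impl} completes the proof.\qed

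\subsection{Proof of Proposition~\ref{prop:fail}}

Let $c=\beta^*$ and $f=1-\beta^*$. The condition $\beta^*<\beta<\widehat\beta$ is
equivalent to
\begin{equation}\label{eq:small}
1<\oV<2c-f.
\end{equation}
Assume that $\beta$ is transcendental over $\mathbb Q(c)$, which excludes countably
many values. For small $\delta>0$, take three equally likely states with
\[
g=(c,\ c+\delta,\ c+3f-\delta),\qquad r=(-2,\,2,\,-1).
\]
Then $k_R=2$ and $F(c)=f$. The only obedient tail is $\{\theta_2,\theta_3\}$, so
every open record has cost in $[c,c+\delta]$.

Suppose some implementable finite-memory rule has a positive payoff. The \emph{zero
path} of a reached record $h$ is $h,h0,h00,\dots$. Its \emph{pattern} is the sequence
$o_t(h)=\mathbf 1\{h0^t\text{ is open}\}$, $t\ge0$. By Lemma~\ref{lem:nec}, open
records have $V\ge1$, and
\begin{equation}\label{eq:linear}
\begin{aligned}
V(h)&=f\sum_{t\ge0}o_t(h)\beta^t+O(\delta),\\
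V(h)&=1+\beta V(h1)+O(\delta)\qquad\text{if $h$ is open}.
\end{aligned}
\end{equation}
The implied constants, and the numbers $T_0,\eta,T$ below, depend only on $c$ and
$\beta$. In particular, they do not depend on the rule or its memory.

\emph{Step 1: simultaneous open records.} Once a zero path has reached an open
record, its values are at least $c$. Consider two such paths, with current values
$V$ and $V'$. The quantity $V+V'-\oV$ lies between $2c-\oV>0$ and $\oV$. It grows by
a factor of at least $1/\beta$ at each date when at most one of the two records is
open. So there is $T_0$ such that any $T_0$ consecutive dates include one at which
both are open.

\emph{Step 2: simultaneous regular records.} Call an open record \emph{critical} if
$V<1+\eta$, and \emph{regular} otherwise. If $h$ and $h0^t$ are both critical with
$1\le t\le3T_0$, then
\[
\beta^t+f\sum_{s<t}o_s(h)\beta^s-1=O(\eta+\delta).
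\]
The left side is one of finitely many nonzero polynomials over $\mathbb Q(c)$,
evaluated at $\beta$. Fix $\eta$ so that this is impossible for all small $\delta$.
Then a zero path has at most one critical record in any $3T_0$ consecutive dates.
Two paths as in Step~1 are simultaneously open at least three times in those dates,
so they are simultaneously regular at least once.

If $h$ is regular and $\delta$ is small, then $V(h1)\ge\eta/2$. Closed periods
multiply the value by $1/\beta$, so the zero path of $h1$ reaches an open record in
bounded time. Hence there is $T$ with the following property. For any regular $h,h'$
and either $m\in\{0,1\}$, the records $hm0^{t-1}$ and $h'm0^{t-1}$ are both regular
for some $1\le t\le T$.

\emph{Step 3: all regular records have the same pattern.} Suppose not. By finite
memory, among regular pairs with different patterns there is one, $(h,h')$, with the
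longest common suffix. Any regular pair obtained by appending the same nonempty word
to both has equal patterns. By Step~2, the differences
\[
a_t=o_t(h)-o_t(h'),\qquad b_t=o_{t-1}(h1)-o_{t-1}(h'1)\qquad(t\ge1)
\]
therefore vanish for $t\ge T$. Computing $V(h)-V(h')$ from each line of
\eqref{eq:linear} gives $f\sum_t(a_t-b_t)\beta^t=O(\delta)$. Only finitely many
polynomials can occur here, so $a=b$ when $\delta$ is small.

Let $t$ be the first date with $a_t\ne0$. By symmetry, assume $a_t=b_t=1$, so that
$h10^{t-1}$ is open. For $1\le s<t$, the records $h0^s$ and $h'0^s$ are both open or
both closed. They are not both regular, because their patterns differ. By Step~2,
$t\le3T_0$, and at most two of these dates are open. Consequently
\[
\beta V(h0)\le2f+\beta^t\,\oV,\qquad
\beta V(h1)\ge\beta^tV(h10^{t-1})\ge\beta^t.
\]
Subtracting gives $c\le2f+\beta^t(\oV-1)\le2f+\oV-1$. Since $c+f=1$, this says
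$\oV\ge2c-f$, contrary to \eqref{eq:small}.

\emph{Step 4: the empty record.} The payoff is positive, so the empty record $h$ is
open. Appending a zero leaves it unchanged. Its pattern therefore consists of ones,
and it is regular by Step~2. By Step~3, every regular record has value
$\oV+O(\delta)$. Some $h10^{t-1}$ with $1\le t\le T$ is regular, so
\eqref{eq:linear} gives
\[
f\sum_{s=0}^{t-1}\beta^s=(1-\beta^t)\oV
=1+f\sum_{s=1}^{t-1}o_{s-1}(h1)\beta^s+O(\delta).
\]
The difference between the outer polynomials has constant term $f-1\ne0$ and
belongs to a finite set. This is impossible for small $\delta$. Hence
$\FM(\beta)=0$.\qed

\end{document}
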